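# A 1.803-Approximation for Capacitated Vehicle Routing in Graphic Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 1.803-approximation for the unit-demand capacitated vehicle routing problem in graphic metrics, improving the ratio 1.95 of Mömke and Zhou. The main new tool is a tour-partitioning lemma that gives a rebate on the radial cost for every terminal that sets a distance record along a route. A single weighted matching finds routes that are short and earn large rebates.

## 1. Introduction

Let $G$ be a connected unweighted graph with vertex set $V\cup\{O\}$, where $O$ is the *depot* and $V$ is a set of $n\ge1$ *terminals*. Let $c(u,v)$ be the distance in $G$, and call $d(v)=c(O,v)$ the *level* of $v$. An integer capacity $k\ge1$ is part of the input.

A *loop* is a nonempty sequence $Q=(v_1,\dots,v_m)$ of distinct terminals. Its length is
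$$c(Q)=c(O,v_1)+c(v_1,v_2)+\dots+c(v_m,O).$$
A *tour* is a loop with at most $k$ terminals. The *graphic CVRP* asks for tours that partition $V$ and have minimum total length, denoted $\mathrm{opt}$. For a set or sequence $X$ of terminals, the *radial cost* is $\mathrm{rad}(X)=\frac2k\sum_{v\in X}d(v)$.

### Previous results

Iterated tour partitioning [HR85, AG90] turns a traveling salesman (TSP) tour into a solution at an extra cost of at most $\mathrm{rad}(V)$. In general metrics this gives the ratio $5/2$, which Blauth, Traub and Vygen [BTV23] improved slightly. Zhao and Xiao [ZX26] recently obtained the ratio $2$. Using weighted matroid parity, they find a TSP tour of length at most
$$\sum_{T}\Bigl(2c(T)-2\max_{v\in T}d(v)\Bigr),\tag{1}$$
where $T$ ranges over the tours of an optimal solution.

For graphic metrics, Mömke and Zhou [MZ23] obtained the ratio $1.95$, using the $7/5$-approximation for graphic TSP of Sebő and Vygen [SV14]. Their argument turns an $\alpha$-approximation for graphic TSP into the ratio $5/4+\alpha/2$. With the recent value $\alpha=89/64$ of Gupta, Sohrabi and Tunçel [GST26], it gives $249/128\approx1.9453$. To our knowledge, this is the best previous bound. Even $\alpha=4/3$ would give only $23/12\approx1.917$ in this way.

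### The new result

**Theorem 1.** *There is a deterministic polynomial-time algorithm that, for every instance of the graphic CVRP, returns a solution of cost at most $1.803\cdot\mathrm{opt}$.*

The algorithm returns the cheaper of two solutions.

- The first solution partitions a Sebő–Vygen tour (Section 2). We extract from their proof a bound in terms of the number of vertices, as asked for in [MZ23].
- The second solution uses a new partitioning lemma (Section 3), applied to loops found by a matching (Section 4).

Section 5 compares a convex combination of the two costs with the optimum, one optimal tour at a time.

The use of paths directed away from the depot, and the expression (1), come from [BTV23, ZX26]. Our level-by-level counting refines that of [MZ23]. The rebates, and their optimization jointly with length, are new. Section 6 shows that adding the full radial cost to the TSP guarantees above cannot prove a ratio below $1.814$.

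## 2. The first solution

**Lemma 2** ([AG90]). *A loop $Q$ can be cut in polynomial time into tours of total length at most $\mathrm{rad}(Q)+(1-\frac1k)c(Q)$.*

Let $\mathrm{EC}(G)$ be the minimum number of edges in a 2-edge-connected spanning multigraph made of copies of edges of $G$. The next statement is established in the proof of the $7/5$ theorem of Sebő and Vygen.

**Theorem 3** ([SV14, Section 5]). *Let $G$ be 2-vertex-connected. In polynomial time one can compute a 2-edge-connected spanning subgraph $G'$ and, for each block $B$ of $G'$, numbers $\Lambda_B,\pi_B$ and two closed walks through all vertices of $B$, of lengths at most*
$$\tfrac32\Lambda_B-\pi_B\qquad\text{and}\qquad\tfrac43(|V(B)|-1)+\tfrac23\pi_B,$$
*such that $\sum_B\Lambda_B\le\mathrm{EC}(G)$.*

In their notation, $G'$ consists of the nontrivial ears of a nice ear-decomposition containing a maximum earmuff. The number $\pi_B$ counts the pendant ears of $B$, and $\Lambda=\frac23L_\mu+\frac13L_\varphi$ is their lower bound, which they show to be additive over the blocks of $G'$. The second walk comes from the removable pairings of Mömke and Svensson [MS16].

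**Lemma 4.** *One can compute in polynomial time a solution $S_1$ with*
$$c(S_1)\le \mathrm{rad}(V)+\frac45n+\frac35\mathrm{EC}(G)-\frac{7n}{5k}.$$

*Proof.* Average the two bounds of Theorem 3 with weights $\frac25$ and $\frac35$. The shorter walk in $B$ has length at most $\frac45(|V(B)|-1)+\frac35\Lambda_B$. Summing over $B$ shows that a 2-vertex-connected graph $G$ has a spanning closed walk of length at most
$$\tfrac45(|V(G)|-1)+\tfrac35\mathrm{EC}(G).$$
The same bound holds when $G$ is a single edge, since then $\mathrm{EC}(G)=2$. Both $|V(G)|-1$ and $\mathrm{EC}(G)$ are additive over blocks, so the bound holds for every connected graph.

Shortcutting gives a loop through all terminals of length at most $\frac45n+\frac35\mathrm{EC}(G)$. Apply Lemma 2 and use $\mathrm{EC}(G)\ge n$. ∎

## 3. Tour partitioning with rebates

In a loop $Q=(v_1,\dots,v_m)$, call $v_i$ a *left record* if $d(v_i)>d(v_j)$ for all $j<i$. Call it a *right record* if $d(v_i)>d(v_j)$ for all $j>i$. A *record* is a terminal of either kind. Each level contains at most two records of $Q$.

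Put $\gamma=0.53$ and $J=\max\{0,\lfloor(\gamma k-1)/2\rfloor\}$. For integers $\ell\ge1$ and $M\ge0$ define
$$\omega(\ell)=\begin{cases}\dfrac{2\ell}k+\dfrac1{10}&\text{if }\ell\le J,\\[4pt]0&\text{if }\ell>J,\end{cases}
\qquad w(\ell)=\frac1{10}+\omega(\ell),\qquad \Omega(M)=2\sum_{\ell=1}^M\omega(\ell).$$
The *rebate* $R(Q)$ is the sum of $w(d(v))$ over the records $v$ of $Q$.

Since $2J\le\gamma k$, we have
$$0\le w(\ell)\le\min\Bigl\{1,\ \frac{2\ell}k+\frac15\Bigr\}.\tag{2}$$
Also,
$$\Omega(M)=\frac{2M(M+1)}k+\frac M5\quad\text{for }M\le J,\qquad \Omega(M)=\Omega(J)\quad\text{for }M\ge J.\tag{3}$$
We will use the estimates
$$0.19345\,k-1.36\ \le\ \Omega(J)\ \le\ 0.195\,k-0.1.\tag{4}$$
To check them, note that $\gamma^2/2+\gamma/10=0.19345$. The upper bound is trivial if $J=0$, and otherwise follows from $2J+1\le\gamma k$. For the lower bound, $2J>\gamma k-3$ gives $2J(2J+2)\ge\gamma k(\gamma k-4)$; this is trivial when $\gamma k\le4$. Hence $\Omega(J)\ge\gamma^2k/2-2\gamma+(\gamma k-3)/10$, as required.

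**Lemma 5** (Partitioning lemma). *A loop $Q$ with $m$ terminals can be cut in polynomial time into tours of total length at most*
$$c(Q)+\mathrm{rad}(Q)+\frac m5-R(Q).$$

*Proof.* If $m\le k$, make no cut. The bound holds because $R(Q)\le\mathrm{rad}(Q)+m/5$ by (2).

Suppose $m>k$. For a residue $s$ modulo $k$, let
$$f(s)=\sum_{\substack{1\le i\le m-1\\ i\equiv s\ (\mathrm{mod}\ k)}}d(v_i).$$
Cutting after every $v_i$ in this sum produces tours. By the triangle inequality, the cut after $v_i$ adds at most $2d(v_i)$ to the length. Choose $s$ to minimize $f$, and let $t$ be the minimum value. It suffices to prove
$$\mathrm{rad}(Q)-2t+\frac m5\ge R(Q).\tag{5}$$
Let $r_{\ge}$ be the number of records of level at least $t$, and $r_<$ the number of records of level less than $t$.

*Records of level at least $t$.* Write $y_+=\max\{y,0\}$. For every residue $s$,
$$f(s)-t\ \ge\sum_{\substack{1\le i\le m-1\\ i\equiv s\ (\mathrm{mod}\ k)}}(d(v_i)-t)_+.$$
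Indeed, if the right side is zero, this is the minimality of $t$. Otherwise $t$ is subtracted at least once on the right.

Sum over the $k$ residues, add $d(v_m)\ge(d(v_m)-t)_+$, and multiply by $2/k$. This gives
$$\mathrm{rad}(Q)-2t\ge\frac2k\sum_{i=1}^m(d(v_i)-t)_+.$$
A record of level $t+j$ contributes $2j/k$ to the right side, and there are at most two such records for each $j\ge0$. Therefore
$$\mathrm{rad}(Q)-2t\ \ge\ \frac{r_\ge}{10}-2\sum_{j\ge0}\Bigl(\frac1{10}-\frac{2j}k\Bigr)_+\ \ge\ \frac{r_\ge}{10}-\frac15-\frac k{200}.\tag{6}$$
The last step bounds the terms with $j\ge1$ by $\int_0^\infty(\frac1{10}-\frac{2y}k)_+\,dy=\frac k{400}$.

*Records of level less than $t$.* We claim that $r_<\le2(m-k)-1$. If $m>2k$, this follows from $r_<\le m$.

If $m\le2k$, each of the indices $m-k$ and $k$ is the only member of its residue class in $\{1,\dots,m-1\}$. Hence $d(v_{m-k})\ge t$ and $d(v_k)\ge t$. A left record of level less than $t$ thus has index less than $m-k$. A right record of level less than $t$ has index greater than $k$. This proves the claim, and so
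$$\frac m5\ge\frac k5+\frac{r_<+1}{10}.\tag{7}$$

Adding (6) and (7), and using (4),
$$\mathrm{rad}(Q)-2t+\frac m5\ \ge\ \frac{r_<+r_\ge}{10}+0.195\,k-0.1\ \ge\ \frac{r_<+r_\ge}{10}+\Omega(J)\ \ge\ R(Q).$$
The last step again uses that each level has at most two records. This proves (5). ∎

## 4. The second solution

An *arch* is a loop $A=(v_1,\dots,v_q)$ with a distinguished terminal $z=v_j$, its *apex*. Its two *sides* are the directed paths
$$O\to v_1\to\dots\to v_j\qquad\text{and}\qquad O\to v_q\to\dots\to v_j.$$
Their arcs need not be edges of $G$, and there is no bound on $q$. An arc $u\to v$ *jumps* level $\ell$ if $d(u)<\ell<d(v)$. Define
$$a(u,v)=2c(u,v)+\sum_{d(u)<\ell<d(v)}w(\ell),\qquad b(z)=2d(z)+2\sum_{\ell=1}^{d(z)-1}w(\ell).$$
The *weight* $\mathrm{wt}(A)$ is the sum of $a(u,v)$ over the arcs of both sides, minus $b(z)$.

For a family $\mathcal A$ of arches with disjoint terminal sets, let $U(\mathcal A)$ be the set of terminals in no arch, and put
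$$\mathrm{wt}(\mathcal A)=\sum_{A\in\mathcal A}\mathrm{wt}(A)+2|U(\mathcal A)|.$$

**Lemma 6.** *A family $\mathcal A$ of minimum weight can be computed in polynomial time.*

*Proof.* Create two nodes $v^-$ and $v^+$ for each terminal $v$. Consider the following weighted *items*, for every terminal $v$ and every terminal $u\ne v$.

| Item | Weight | Meaning |
|---|---|---|
| $\{v^-\}$ | $a(O,v)$ | arc $O\to v$ |
| $\{u^+,v^-\}$ | $a(u,v)$ | arc $u\to v$ |
| $\{v^+\}$ | $a(O,v)-b(v)$ | $v$ is an apex, with second entering arc $O\to v$ |
| $\{u^+,v^+\}$ | $a(u,v)-b(v)$ | $v$ is an apex, with second entering arc $u\to v$ |
| $\{v^-,v^+\}$ | $2$ | $v$ is in no arch |

The fourth row gives two different items on each pair $\{u^+,v^+\}$. Every family of arches yields a partition of the nodes into items, of the same weight.

Conversely, take a partition of the nodes into items and draw the corresponding arcs. Every terminal is of one of three kinds: it is isolated, or it has one entering and one leaving arc, or it is an apex with two entering arcs and no leaving arc. No arc enters $O$.

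Since no terminal has two leaving arcs, tracing backwards from the apexes gives arches with disjoint terminal sets. The remaining arcs form directed cycles. Every such arc has weight at least $2$, so leaving the terminals of these cycles uncovered does not increase the weight.

It remains to find a minimum-weight partition into items. Take two copies of the node set. Insert each two-node item as an edge in both copies. For each one-node item, join the two copies of its node by an edge of twice the item's weight.

A perfect matching gives a partition in each copy, and its weight is the sum of their weights. Any partition, used in both copies, gives a perfect matching. Hence a minimum-weight perfect matching [Edm65] yields a minimum-weight partition. ∎

**Lemma 7.** *Given a family $\mathcal A$, one can compute in polynomial time a solution $S_2$ with*
$$c(S_2)\le\mathrm{rad}(V)+\frac n5+\mathrm{wt}(\mathcal A).$$

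*Proof.* Call $O$ and the terminals of the arches *roots*. Since $G$ is connected, it has a spanning forest in which each tree contains exactly one root. This forest has $|U(\mathcal A)|$ edges. For a root $v$, let $P(v)$ list the vertices of its tree in depth-first preorder, and let $\overline{P(v)}$ be the reversed list.

Expand each arch $A=(v_1,\dots,v_q)$ with apex $z=v_j$ into the loop
$$Q_A=P(v_1)\cdots P(v_j)\ \overline{P(v_{j+1})}\cdots\overline{P(v_q)}.$$
The terminals of $P(O)$, if there are any, form one more loop. These loops partition $V$. They arise by inserting depth-first traversals of the trees and shortcutting, so their total length is at most $\sum_Ac(A)+2|U(\mathcal A)|$.

Apply Lemma 5 to every loop. It now suffices to show that
$$c(A)-R(Q_A)\le\mathrm{wt}(A)\quad\text{for every }A\in\mathcal A.\tag{8}$$

Let $1\le\ell<d(z)$, and suppose that no arc of the first side jumps $\ell$. Then the first terminal $v_i$ of this side with level at least $\ell$ has level exactly $\ell$. In particular, $i<j$.

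Let $y$ be the first terminal of $Q_A$ with level at least $\ell$. It lies in $P(v_1)\cdots P(v_i)$. If $y$ is a root, then $y=v_i$. Otherwise its parent in the forest precedes it, has level less than $\ell$, and is adjacent to it in $G$. In both cases $d(y)=\ell$. So $y$ is a left record of level $\ell$, and it precedes $P(z)$.

Reading $Q_A$ backwards, the same argument applies to the second side. If no arc of that side jumps $\ell$, there is a right record of level $\ell$ that follows $P(z)$. The records found for different sides or different levels are distinct. Hence
$$R(Q_A)\ \ge\ 2\sum_{\ell=1}^{d(z)-1}w(\ell)-\sum_{u\to v}\ \sum_{d(u)<\ell<d(v)}w(\ell),$$
where $u\to v$ ranges over the arcs of both sides. Also $c(A)\le2c(A)-2d(z)$, because $c(A)\ge 2d(z)$. These two inequalities give (8). ∎

**The algorithm.** Compute $S_1$ by Lemma 4. Compute $S_2$ by applying Lemma 7 to the family from Lemma 6. Return the cheaper solution.

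## 5. Proof of Theorem 1

Fix an optimal solution $\mathcal T$. For a tour $T\in\mathcal T$ we use the following notation.

- $L=c(T)$ is its length, and $q\le k$ is its number of terminals.
- $H$ is the largest level of a terminal of $T$. We regard $T$ as an arch whose apex has level $H$.
- $q_\ell$ is the number of terminals of $T$ of level at most $\ell$.
- $D=D(T)=\max_{0\le\ell<H}2(\ell-q_\ell)$.

Since $q_0=0$, we have $D\ge0$. The first lemma shows that a tour with few terminals near the depot improves the bound on $S_1$.

**Lemma 8.** $\mathrm{EC}(G)\le\sum_{T\in\mathcal T}\bigl(c(T)-D(T)\bigr)$.

*Proof.* For each $T$, let $\theta$ attain the maximum defining $D(T)$. Realize $T$ as a closed walk in $G$ of length $L$. Delete every step whose two ends both have level at most $\theta$. This deletes at least $2\theta$ steps.

For each terminal $v$ of $T$ with $d(v)\le\theta$, add two copies of an edge from $v$ to a vertex of level $d(v)-1$. The result has at most $L-2\theta+2q_\theta=L-D$ edges.

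We show that the union of these multisets over all $T$ has at least two edges in every cut. Let $\emptyset\ne X\subseteq V$. Let $v\in X$ have minimum level, and let $T$ be the tour serving $v$, with threshold $\theta$.

If $d(v)\le\theta$, the two edges added at $v$ leave $X$. Otherwise, the walk of $T$ has at least two steps crossing the cut, because it visits $v$ and starts and ends at $O\notin X$. Each of these steps has an end in $X$, of level at least $d(v)>\theta$. So neither was deleted. ∎

The tours of $\mathcal T$ form a family of arches covering $V$. Lemmas 4, 6, 7 and 8 therefore give
$$\min\{c(S_1),c(S_2)\}\le\tfrac23c(S_1)+\tfrac13c(S_2)\le\sum_{T\in\mathcal T}C(T),$$
where
$$C(T)=\mathrm{rad}(T)+\frac23\Bigl(\frac45q+\frac35(L-D)-\frac{7q}{5k}\Bigr)+\frac13\Bigl(\frac q5+\mathrm{wt}(T)\Bigr).$$
Theorem 1 follows from the next lemma.

**Lemma 9.** *With $\rho=1.803$, every $T\in\mathcal T$ satisfies $C(T)\le\rho L$.*

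*Proof.* A *slot* is a pair consisting of a side of $T$ and a level $\ell\in\{1,\dots,H-1\}$. It is *empty* if some arc of that side jumps $\ell$, and *filled* otherwise. Let $N$ be the number of filled slots and $e$ the number of empty slots. Then
$$N+e=2H-2.$$
For each filled slot, its side contains a terminal of its level. These terminals are distinct for distinct slots.

**Step 1: the weight of $T$.** The arch has $q+1$ arcs, and an arc $u\to v$ jumps at most $c(u,v)-1$ levels. So there are at most $L-q-1$ jumps in total. We may therefore write
$$L=q+1+e+g,\qquad g\ge0.\tag{9}$$
One jump for each empty slot cancels that slot's term in $b(z)$. At most $g$ jumps remain, each of weight at most $1$ by (2). Hence
$$\mathrm{wt}(T)\le2L-(N+e+2)+g-\frac N{10}-\sum_{\text{filled}}\omega(\ell).$$
Substitute this and (9) into the definition of $C(T)$:
$$\begin{aligned}
C(T)-\rho L\le{}&\mathrm{rad}(T)-\frac{14q}{15k}-\Bigl(\rho-\frac25\Bigr)-\Bigl(\rho-\frac53\Bigr)q-\frac{11}{30}N\\
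&-\Bigl(\rho-\frac{11}{15}\Bigr)e-\Bigl(\rho-\frac75\Bigr)g-\frac25D-\frac13\sum_{\text{filled}}\omega(\ell).
\end{aligned}\tag{10}$$

**Step 2: the radial cost.** Counting by levels,
$$\mathrm{rad}(T)=\frac2k\sum_{\ell=0}^{H-1}(q-q_\ell)=\frac{2q}k+\sum_{\text{slots}}\frac{q-q_\ell}k.\tag{11}$$
Order the filled slots by level. The $i$-th has $q_\ell\ge i$, so
$$\sum_{\text{filled}}\frac{q-q_\ell}k\le\frac{Nq}k-\frac{N(N+1)}{2k}.\tag{12}$$

Now consider an empty slot of level $\ell$. Since $q\le k$ and $\rho-\frac{11}{15}\ge1+\frac1{30}$,
$$\frac{q-q_\ell}k-\Bigl(\rho-\frac{11}{15}\Bigr)\le-\frac{q_\ell}k-\frac1{30}.$$
If $\ell>J$, the right side is at most $0=-\omega(\ell)/3$. If $\ell\le J$, we use $q_\ell\ge\ell-D/2$ to bound it by
$$-\frac\ell k-\frac1{30}+\frac D{2k}\le-\frac{\omega(\ell)}3+\frac D{2k}.$$
At most $2J\le0.53k$ slots have level at most $J$, and $0.53/2\le2/5$. Therefore
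$$\sum_{\text{empty}}\frac{q-q_\ell}k-\Bigl(\rho-\frac{11}{15}\Bigr)e-\frac25D\le-\frac13\sum_{\text{empty}}\omega(\ell).\tag{13}$$

**Step 3: reduction to one variable.** Put $x=N/k$ and $\delta=\rho-\frac53>0.1363$. The sum of $\omega(\ell)$ over all slots is $\Omega(H-1)$. Moreover,
$$\frac{2q}k-\frac{14q}{15k}-\Bigl(\rho-\frac25\Bigr)\le\frac{16}{15}-1.403\le-\frac13.$$
Insert (11)–(13) into (10) and drop the nonpositive term in $g$:
$$C(T)-\rho L\le-\frac13-\frac x2+(x-\delta)q-k\Bigl(\frac{11}{30}x+\frac{x^2}2\Bigr)-\frac{\Omega(H-1)}3.$$
If $x\le\delta$, every term is nonpositive and we are done. Otherwise, replacing $q$ by $k$ can only increase the right side. So
$$C(T)-\rho L\le-\frac13-\frac x2+k\Bigl(\frac{19}{30}x-\frac{x^2}2-\delta\Bigr)-\frac{\Omega(H-1)}3.\tag{14}$$

**Step 4: the right side of (14) is negative.**

*Case 1: $x\le\frac14$.* The function $\frac{19}{30}x-\frac{x^2}2$ is increasing on $[0,\frac14]$. Its value at $\frac14$ is $\frac{61}{480}<0.128<\delta$. Hence (14) is negative.

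*Case 2: $H-1\le J$.* Since $2(H-1)\ge N$, equation (3) gives $\Omega(H-1)\ge k\bigl(\frac{x^2}2+\frac x{10}\bigr)$. Hence (14) is at most
$$k\Bigl(\frac35x-\frac23x^2-\delta\Bigr)\le k\,(0.135-\delta)<0.$$

*Case 3: $x>\frac14$ and $H-1>J$.* By (3) and (4), $\Omega(H-1)\ge0.19345k-1.36$. Also $\frac{19}{30}x-\frac{x^2}2\le\frac{361}{1800}$ for all $x$. Hence (14) is at most
$$\Bigl(-\frac13-\frac18+\frac{1.36}3\Bigr)+k\Bigl(\frac{361}{1800}-\frac{0.19345}3-\delta\Bigr)\le-0.005+k\,(0.1361-\delta)<0.$$

These cases cover all possibilities. This proves Lemma 9 and Theorem 1. ∎

## 6. Why the rebates are needed

Fix $0<h<1$ and let $n=k$ be large. Take two paths from the depot, each with about $hk/2$ terminals. Join their last vertices to all vertices of a clique on the remaining terminals.

Up to lower-order terms, both $\mathrm{opt}$ and the TSP optimum equal $k$, the radial cost is $(h-h^2/2)k$, and the bound (1) is $(2-h)k$. For $h=39/64$, the guarantees of [ZX26] and [GST26] both equal $\frac{89}{64}k$, and the tour bound of Section 2 is larger. Adding the radial cost gives $(2-h^2/2)k>1.814k$.

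So these TSP guarantees, combined with Lemma 2, cannot prove Theorem 1. We do not claim that the ratio $1.803$ is tight for our algorithm.
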